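\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\textbf{Remark}}
\numberwithin{equation}{section}

\title[Generic shrinking Ricci solitons]{A short proof of the classification of generic shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ricci solitons, maximum principle, rigidity}
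\subjclass[2020]{53C20, 53C25}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Catino, Mastrolia, Monticelli and Rigoli that classifies complete, not necessarily gradient, shrinking Ricci solitons in dimension three and, under a pinching condition, in higher dimensions. The proof compares $|\Ric|$ with the scalar curvature by the scalar maximum principle, using a barrier that depends only on the distance from a point. It needs no assumption on the soliton vector field, and the scalar curvature may grow subquadratically.
\end{abstract}

\maketitle

\section{Introduction}

Ricci solitons generalize Einstein metrics and model singularities of the Ricci flow, and one would like to know when their structure equation determines the geometry. Let $(M,g)$ be a connected Riemannian manifold of dimension $m$ and let $X$ be a smooth vector field on it. The triple $(M,g,X)$ is a \emph{shrinking Ricci soliton} if
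\begin{equation}\label{sol}
\Ric+\tfrac12\mathcal L_Xg=\lambda g
\end{equation}
for a constant $\lambda>0$. It is \emph{complete} if $g$ is complete, and \emph{gradient} if $X=\nabla f$. The word \emph{generic} stresses that no potential $f$ is assumed to exist.

Three dimensional gradient shrinkers were classified by Ivey \cite{Iv}, Perelman \cite{Pe}, Ni and Wallach \cite{NW}, and Cao, Chen and Zhu \cite{CCZ}. Catino \cite{Ca} extended the classification to higher dimensions under a pinching condition on the Weyl tensor. The short arguments of \cite{NW,PW,Ca} integrate by parts with the weight $e^{-f}$, which a generic soliton does not provide. The generic case was treated by Catino, Mastrolia, Monticelli and Rigoli \cite{CMMR}, and the purpose of this note is to give a simpler proof of their result.

Write $S$ for the scalar curvature, $T=\Ric-\frac Sm g$ for the traceless Ricci tensor, $W$ for the Weyl tensor and $r$ for the distance from a fixed point $o$. Call a function $h$ \emph{subquadratic} if $h-\eps r^2$ is bounded above for every $\eps>0$. In particular, bounded functions are subquadratic.

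\begin{theorem}\label{thm3}
A complete three dimensional generic shrinking Ricci soliton with subquadratic scalar curvature is isometric to a finite quotient of $\Sp^3$, $\R\times\Sp^2$ or $\R^3$.
\end{theorem}

\begin{theorem}\label{thmm}
Suppose that a complete generic shrinking Ricci soliton of dimension $m>3$ has subquadratic scalar curvature, that $|\Ric|\le\Lambda S$ for a constant $\Lambda>0$, and that
\begin{equation}\label{pinch}
|W|\,S\le\sqrt{\frac{2(m-1)}{m-2}}\,\bigl(|T|-\kappa S\bigr)^2,\qquad\text{where }\kappa=\frac1{\sqrt{m(m-1)}}.
\end{equation}
Then it is isometric to a finite quotient of $\Sp^m$, $\R\times\Sp^{m-1}$ or $\R^m$.
\end{theorem}

\begin{rem}
These statements contain Theorems 1.2 and 1.3 of \cite{CMMR}, where a noncompact soliton is required to have $S$ bounded and $|\nabla X|=o(|X|)$ as $r\to\infty$.
\end{rem}

We know of two earlier routes to the generic classification. The proof in \cite{CMMR} shows that $|T|^2/S^2$ is constant by means of the auxiliary function $|X|^2/S^\alpha$, which is where the hypothesis on $\nabla X$ enters. It also relies on an Omori--Yau principle, Naber's growth estimate for $|X|$, Chen's theorem \cite{Ch} on the sign of the curvature, Hamilton's strong maximum principle for tensors, and the classification in the locally conformally flat case \cite{CMM}. The other route applies when the curvature is bounded and $X$ is complete. It produces a potential by Naber's theorem \cite{Na}, whose proof uses the reduced volume of the associated Ricci flow, and then invokes the gradient classification.

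We keep the idea of studying $|\Ric|/S$, which goes back to Hamilton \cite{Ha1} and is used in \cite{NW,Ca,CMMR}, but we need none of the results just listed. For the linear operator
\[
L=\Delta-g(X,\nabla\,\cdot\,)-2\lambda+2|\Ric|^2/S
\]
one has $LS=0$ and $L|\Ric|\ge0$. The point is that \eqref{sol} forces a drift strong enough to make $e^{\lambda r^2/8}$ a supersolution of $L$ near infinity, whatever the size of $\nabla X$. The maximum principle then shows that $\Ric/S$ is parallel, so the metric is Einstein or splits. The same barrier disposes of the surface that splits off in dimension three.

Besides textbook Riemannian geometry and Hopf's maximum principle, we quote an algebraic inequality of Huisken and two classical facts about closed manifolds: the Kazdan--Warner identity (for $m=3$) and Tachibana's theorem (for $m>3$). Each is stated where it is used. Section \ref{geo} contains the pointwise estimates, Section \ref{ana} the two applications of the barrier, and Section \ref{pf} the proof of the theorems.

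\section{Curvature and distance on a generic shrinker}\label{geo}

From now on $(M,g,X)$ is a complete shrinking soliton and $\Delta_X=\Delta-\nabla_X$. We use orthonormal frames, with $R_{ik}=R_{ijkj}$. The squared norm of a tensor is the sum of the squares of all its components. Put $Q=R_{ijkl}R_{ik}R_{jl}$. We begin by deriving two known identities.

\begin{lemma}\label{ident}
We have
\begin{equation}\label{eqS}
\Delta_XS=2\lambda S-2|\Ric|^2
\end{equation}
and, where $\Ric\neq0$,
\begin{equation}\label{eqR}
\Delta_X|\Ric|=|\Ric|\,\Bigl|\nabla\frac{\Ric}{|\Ric|}\Bigr|^2+2\lambda|\Ric|-\frac{2Q}{|\Ric|}.
\end{equation}
\end{lemma}

\begin{proof}
Apply the linearization of $g\mapsto\Ric(g)$ to both sides of $\mathcal L_Xg=2\lambda g-2\Ric$. By naturality the left side gives $\mathcal L_X\Ric$, and by scale invariance $2\lambda g$ gives zero. The standard formula for the variation in the direction $-2\Ric$ (see \cite[Section 7]{Ha1}) therefore yields
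\[
X_jR_{ik,j}+R_{jk}X_{j,i}+R_{ij}X_{j,k}=\Delta R_{ik}+2R_{ijkl}R_{jl}-2R_{ij}R_{jk}.
\]
Contract with $\delta_{ik}$ and with $R_{ik}$. In both cases only the symmetric part $\lambda g-\Ric$ of $\nabla X$ contributes. We obtain \eqref{eqS} and $\langle\Delta_X\Ric,\Ric\rangle=2\lambda|\Ric|^2-2Q$. The latter gives \eqref{eqR}, because
\[
|\Ric|\,\Delta_X|\Ric|-\langle\Delta_X\Ric,\Ric\rangle=|\nabla\Ric|^2-\bigl|\nabla|\Ric|\bigr|^2=|\Ric|^2\Bigl|\nabla\frac{\Ric}{|\Ric|}\Bigr|^2.\qedhere
\]
\end{proof}

Next comes the Laplacian comparison for $\Delta_X$ (compare \cite[Proposition 2.2]{CMMR}), which we prove using Calabi's support functions \cite{Cal}.

\begin{lemma}\label{dist}
There is a constant $C>0$ with the following property. Near any $x\in M$ there is a smooth function $\rho\ge r^2$ such that, at $x$,
\begin{equation}\label{eqrho}
\rho=r^2,\qquad|\nabla\rho|=2r,\qquad\Delta_X\rho\le C-\lambda r^2.
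\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that the injectivity radius exceeds $2\delta$ on $\overline B_\delta(o)$. For $x$ in the compact set $\overline B_{2\delta}(o)$, take $\rho=r^2$. If $l=r(x)>2\delta$, let $\gamma:[0,l]\to M$ be a minimizing geodesic from $o$ to $x$ and put $\sigma=\delta+\dist(\gamma(\delta),\cdot)$. Then $\sigma\ge r$ with equality at $x$, and $\sigma$ is smooth near $\gamma((\delta,l])$. Bochner's formula and \eqref{sol} give
\[
\frac d{dt}(\Delta_X\sigma)(\gamma(t))=-|\nabla^2\sigma|^2-\Ric(\dot\gamma,\dot\gamma)-g(\nabla_{\dot\gamma}X,\dot\gamma)\le-\lambda .
\]
By compactness, $(\Delta_X\sigma)(\gamma(2\delta))$ is bounded independently of $x$ and $\gamma$. Hence $\Delta_X\sigma(x)\le C_0-\lambda l$ with a uniform $C_0$, and $\rho=\sigma^2$ satisfies $\Delta_X\rho(x)\le2+2C_0l-2\lambda l^2\le C-\lambda l^2$.
\end{proof}

In dimension three, the following crude bound takes the place of Chen's theorem \cite{Ch}. The substitution $v=w^{-1/2}$ in its proof is a device in the style of Cheng and Yau \cite{CY}.

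\begin{lemma}\label{three}
If $m=3$, then $|\Ric|\le\Lambda S$ for a universal constant $\Lambda>0$.
\end{lemma}

\begin{proof}
Since $W=0$, we have $Q\le A|\Ric|^3$ for a universal $A>0$. Put $\Lambda=A+1$ and $w=|\Ric|-\Lambda S$, and suppose that $U=\{w>0\}$ contains a point $x_0$. On $U$ we have $0<w\le(1+\sqrt3\Lambda)|\Ric|$, so Lemma \ref{ident} gives
\[
\Delta_Xw\ge2\lambda w+2|\Ric|^2\ge2cw^2,\qquad c=(1+\sqrt3\Lambda)^{-2}.
\]
In terms of $v=w^{-1/2}$, this says
\begin{equation}\label{eqv}
c\le3|\nabla v|^2-v\Delta_Xv .
\end{equation}
For $0<\eps<1$, the function $v+\eps r^2$ tends to $+\infty$ at $\partial U$ and at infinity. It therefore has a minimum point $x\in U$, where its value is at most $D=v(x_0)+r(x_0)^2$. With $\rho$ as in Lemma \ref{dist}, the function $v+\eps\rho$ also has a local minimum at $x$. At that point
\[
v\le D,\qquad|\nabla v|^2=4\eps^2r^2\le4\eps D,\qquad\Delta_Xv\ge-\eps C.
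\]
Thus \eqref{eqv} gives $c\le\eps D(12+C)$, which is false for small $\eps$.
\end{proof}

The last lemma is algebraic, and the computation is Catino's \cite{Ca}. It uses Huisken's inequality \cite[Lemma 3.4]{Hu}, valid on any Riemannian manifold of dimension $m\ge3$:
\begin{equation}\label{huisken}
|W_{ijkl}T_{ik}T_{jl}|\le\sqrt{\frac{m-2}{2(m-1)}}\,|W|\,|T|^2 .
\end{equation}

\begin{lemma}\label{alg}
Let $m\ge3$. At a point where $S>0$ and \eqref{pinch} holds, we have $SQ\le|\Ric|^4$. If equality holds and $T\ne0$, then $T$ has exactly two eigenvalues, of multiplicities $1$ and $m-1$.
\end{lemma}

\begin{proof}
Substituting $\Ric=T+\frac Smg$ gives $|\Ric|^4-SQ=|T|^4-S\,R_{ijkl}T_{ik}T_{jl}$. By the Weyl decomposition,
\[
R_{ijkl}T_{ik}T_{jl}=W_{ijkl}T_{ik}T_{jl}-\frac2{m-2}\tr T^3-\kappa^2S|T|^2 .
\]
Therefore
\[
|\Ric|^4-SQ=\Bigl[|T|^2(|T|-\kappa S)^2-S\,W_{ijkl}T_{ik}T_{jl}\Bigr]+\frac{2S}{m-2}\Bigl[\tr T^3+(m-2)\kappa|T|^3\Bigr].
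\]
The first bracket is nonnegative by \eqref{pinch} and \eqref{huisken}. If $t_1,\dots,t_m$ are the eigenvalues of $T$, the second bracket equals
\[
\sum_i\bigl(t_i+(m-1)\kappa|T|\bigr)\bigl(t_i-\kappa|T|\bigr)^2 .
\]
Each term is nonnegative, since $\sum t_i=0$ and the Cauchy--Schwarz inequality give $|t_i|\le(m-1)\kappa|T|$. (This is Okumura's lemma \cite{Ok}.) If the sum vanishes and $T\neq0$, each $t_i$ is $\kappa|T|$ or $-(m-1)\kappa|T|$. As $\tr T=0$, the second value occurs exactly once.
\end{proof}

\section{Two analytic results}\label{ana}

Let $V$ be a smooth function such that $-V$ is subquadratic, and put
\[
L=\Delta_X-V,\qquad\varphi=e^{\lambda r^2/8}.
\]
Given $x\in M$ and $\rho$ as in Lemma \ref{dist}, the smooth function $\psi=e^{\lambda\rho/8}$ touches $\varphi$ from above at $x$. By \eqref{eqrho},
\[
L\psi\le\Bigl(\frac{\lambda C}8-\frac{\lambda^2r^2}{16}-V\Bigr)\varphi\qquad\text{at }x.
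\]
Hence there are a closed ball $B$ about $o$ and a constant $C_1>0$, both independent of $x$, such that
\begin{equation}\label{barrier}
L\psi(x)\le-\varphi(x)+C_1\mathbf 1_B(x).
\end{equation}

We use Hopf's strong maximum principle in the following form, which holds for either sign of $V$: a smooth function $h\le0$ with $Lh\ge0$ that vanishes at one point vanishes identically. The first result is a version of Khas'minskii's test \cite{Kh}; compare \cite[Theorem 3.3]{CMMR}.

\begin{proposition}\label{liou}
Let $u,s$ be positive smooth functions with $Lu\ge0$ and $Ls=0$. If $u$ is subquadratic, then $u/s$ is constant.
\end{proposition}

\begin{proof}
Let $a=\max_Bu/s>0$ and $\eps>0$. Suppose that $b=\sup_M(u-\eps\varphi)/s$ exceeds $a$. Since $u-\eps\varphi<0$ outside a compact set, the supremum is attained, at a point $x\notin B$. Then $u-bs-\eps\psi$ has a local maximum equal to $0$ at $x$, and \eqref{barrier} gives the contradiction
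\[
0\ge L(u-bs-\eps\psi)(x)\ge\eps\varphi(x)>0 .
\]
Thus $u\le as+\eps\varphi$ for every $\eps>0$. So $u-as\le0$, with equality at some point of $B$, and Hopf's principle gives $u=as$.
\end{proof}

The second result concerns surfaces, for which the closed case is due to Hamilton \cite{Ha2}. Our compactness argument adapts the principle that a Lyapunov function forces an invariant measure to be finite; see \cite{Kh}, and \cite{PPS} for the operator $\Delta_X$.

\begin{proposition}\label{surf}
If $m=2$ and the Gauss curvature $K$ is positive and subquadratic, then $M$ is compact and $K\equiv\lambda$.
\end{proposition}

\begin{proof}
By \eqref{sol}, the field $X$ is conformal and $\diver X=2(\lambda-K)$. Take $V=\diver X$. Then $LK=0$ by \eqref{eqS}, and $L$ is in divergence form:
\[
Lw=\diver(\nabla w-wX).
\]
Off the cut locus of $o$, the function $\varphi$ is smooth and \eqref{barrier} gives $L\varphi\le-\varphi+C_1\mathbf 1_B$. As usual, this inequality holds weakly on all of $M$, because $\varphi$ is locally semiconcave and so the singular part of $\Delta\varphi$ is nonpositive.

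For $a>0$ put $w=aK-\varphi$. The set $\{w>0\}$ is bounded, and $Lw\ge\varphi-C_1\mathbf 1_B$ weakly. Testing with $\chi=\min\{w^+/\eps,1\}$, we find
\[
\int_M(\varphi-C_1\mathbf 1_B)\chi\le\frac1\eps\int_{\{0<w<\eps\}}\bigl(w\,g(X,\nabla w)-|\nabla w|^2\bigr)\le\frac\eps4\int_{\{w>0\}}|X|^2 .
\]
Let $\eps\to0$ and then $a\to\infty$. Since $K>0$, the sets $\{w>0\}$ exhaust $M$, so $\int_M\varphi\le C_1\area B<\infty$. On the other hand, if $r(x)\ge1$, then the inclusion $B_1(o)\subset B_{1+r(x)}(x)$ and the Bishop--Gromov inequality give
\[
\int_{B_1(x)}\varphi\ge e^{\lambda(r(x)-1)^2/8}\,\frac{\area B_1(o)}{(1+r(x))^2}.
\]
Hence $r$ is bounded and $M$ is compact.

The Kazdan--Warner identity, in the form proved in \cite{BE}, states that $\int_MX(K)=0$ for every conformal vector field $X$ on a closed surface. Therefore
\[
0=\int_MX(K-\lambda)=-\int_M(K-\lambda)\diver X=2\int_M(K-\lambda)^2.\qedhere
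\]
\end{proof}

\section{Proof of Theorems \ref{thm3} and \ref{thmm}}\label{pf}

If $m=3$, then \eqref{pinch} holds because $W=0$, and $|\Ric|\le\Lambda S$ by Lemma \ref{three}. We can thus treat all $m\ge3$ together. The hypotheses lift to the universal cover, since the covering map does not increase distances. So we first assume that $M$ is simply connected, and return to the deck group at the end.

We have $S\ge0$, and $\Delta_XS\le2\lambda S$ by \eqref{eqS}. By Hopf's principle, either $S\equiv0$ or $S>0$ everywhere.

Suppose that $S\equiv0$. Then $\Ric=0$ and $\mathcal L_Xg=2\lambda g$, so $X(|X|^2)=2\lambda|X|^2$ and $X(|\Rm|^2)=-4\lambda|\Rm|^2$. An integral curve of $-X$ thus has exponentially decaying speed, so it exists for all $t\ge0$ and stays in a compact set. Along it $|\Rm|^2$ is both bounded and a constant multiple of $e^{4\lambda t}$, hence zero. Therefore $M$ is flat, and $M=\R^m$.

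Suppose now that $S>0$, and take $V=2\lambda-2|\Ric|^2/S$. Both $-V\le2\Lambda^2S$ and $|\Ric|\le\Lambda S$ are subquadratic. By Lemma \ref{ident},
\begin{equation}\label{key}
LS=0,\qquad L|\Ric|=|\Ric|\,\Bigl|\nabla\frac{\Ric}{|\Ric|}\Bigr|^2+\frac{2\,(|\Ric|^4-SQ)}{S\,|\Ric|},
\end{equation}
and the last term is nonnegative by Lemma \ref{alg}. Proposition \ref{liou} shows that $|\Ric|$ is a constant multiple of $S$. Then $L|\Ric|=0$, so both terms on the right of \eqref{key} vanish. That is,
\[
\nabla(T/S)=0\qquad\text{and}\qquad SQ=|\Ric|^4 .
\]
As in the gradient case \cite{NW}, there are two possibilities.

\smallskip
\emph{(i) $T\equiv0$.} Then $M$ is Einstein with $S$ a positive constant, and it is compact by Myers' theorem. If $m=3$, it is a round sphere. If $m>3$, the curvature operator on $2$-forms is $\kappa^2S\,\mathrm{Id}+W$. The Hilbert--Schmidt norm of $W$ as an operator on $2$-forms is $\frac12|W|$, and by \eqref{pinch}
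\[
\tfrac12|W|\le\sqrt{\frac{m-1}{2(m-2)}}\;\kappa^2S<\kappa^2S .
\]
So the curvature operator is positive. Tachibana's theorem \cite{Ta} says that a closed Einstein manifold with positive curvature operator has constant curvature. Hence $M=\Sp^m$.

\smallskip
\emph{(ii) $T$ vanishes nowhere.} By Lemma \ref{alg}, the parallel tensor $T/S$ has eigenspaces of dimensions $1$ and $m-1$. De Rham's theorem gives a corresponding splitting $M=\R\times N$. The Ricci tensor vanishes on the first factor, so it equals $\frac S{m-1}g$ on the second.

If $m=3$, consider the totally geodesic copy of $N$ through $o$. Together with the tangential part of $X$, it is a complete shrinking soliton whose curvature $K=S/2$ is positive and subquadratic. By Proposition \ref{surf}, it is a round sphere.

If $m>3$, then $S$ is constant by Schur's lemma on $N$. Moreover $|T|^2=\frac{S^2}{m-1}-\frac{S^2}m=\kappa^2S^2$, so $W=0$ by \eqref{pinch}. The Weyl decomposition now shows that $N$ has constant curvature $\frac{S}{(m-1)(m-2)}$. In both cases $M=\R\times\Sp^{m-1}$.

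\smallskip
It remains to see that the deck group is finite. By \eqref{sol}, we have $\frac d{dt}g(X,\dot\gamma)=\lambda$ along the unit speed rays from the origin of $\R^m$, and along the lines $\R\times\{p\}$ of $\R\times\Sp^{m-1}$. Hence $|X|$ has compact level sets on each of the three models. The deck group preserves $|X|$ and acts properly discontinuously, so it is finite. \qed

\section{Final remarks}

\begin{rem}
Each model is a gradient soliton, with potential $f=0$ on $\Sp^m$, $f=\lambda t^2/2$ on $\R\times\Sp^{m-1}$ and $f=\lambda|x|^2/2$ on $\R^m$. The lift of $X$ therefore differs from $\nabla f$ by a Killing field. Killing fields on these spaces have bounded covariant derivative, while $|X|\to\infty$ in the noncompact cases. Thus the condition $|\nabla X|=o(|X|)$ of \cite{CMMR} follows from the other hypotheses.
\end{rem}

\begin{rem}
The growth of $S$ is used only to apply the results of Section \ref{ana}. In particular, Lemma \ref{three} holds on every complete three dimensional shrinker. For gradient solitons the classification needs no growth condition at all \cite{CCZ,Ca}. We do not prove this for generic solitons.
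\end{rem}

\end{document}
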